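\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{On Suzuki's bound for amicable tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positive integers $M_1,\ldots,M_k$, where $k\ge2$, form a \textit{harmonious} tuple if
\[
\frac{M_1}{\sigma(M_1)}+\cdots+\frac{M_k}{\sigma(M_k)}=1.
\]
All amicable tuples have this property.
Assuming that $M_i$ is coprime to $M_j\sigma(M_j)$ whenever $i\neq j$, Suzuki~(2018) showed that
\[
M_1\cdots M_k<\frac{\pi^2}{6}\,2^{4^K-2\cdot2^K},\qquad K=\omega(M_1\cdots M_k).
\]
We give a short, self-contained proof, in which the Heath-Brown--Nielsen induction
is replaced by one comparison with Sylvester's sequence.
It yields the smaller bound $\frac{1}{36}\,7^{4^{K-1}}$.
\end{abstract}
\maketitle

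%
%
\section{Introduction}

Let $k\ge2$, and write $\sigma(n)$ for the sum of the positive divisors of $n$.
The solutions in positive integers of
\[
\sigma(M_1)=\cdots=\sigma(M_k)=M_1+\cdots+M_k
\]
are the \textit{amicable $k$-tuples}, and those with $k=2$ and $M_1\neq M_2$
are the classical \textit{amicable pairs}.
According to a conjecture of Gmelin~\cite{Gmelin},
the two members of an amicable pair always have a common prime factor.
By the work of Artjuhov~\cite{Artjuhov} and Borho~\cite{Borho},
at most finitely many counterexamples involve a given number $K$ of primes,
and Pollack~\cite{Pollack} made this explicit with the estimate $M_1M_2<(2K)^{2^{K^2}}$.
Suzuki~\cite{Suzuki} sharpened Pollack's estimate and extended it to tuples with the following two properties.
The first goes back to Kozek, Luca, Pollack and Pomerance~\cite{Harmonious}, and the second is Suzuki's.

\begin{definition}
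A tuple $(M_i)_{i=1}^{k}$ of $k\ge2$ positive integers is \textit{harmonious} if
\begin{equation}
\label{EQ:harmonious}
\frac{M_1}{\sigma(M_1)}+\cdots+\frac{M_k}{\sigma(M_k)}=1.
\end{equation}
\end{definition}

\begin{definition}
A tuple $(M_i)_{i=1}^{k}$ of $k\ge2$ positive integers is \textit{anarchy} if
$M_i$ is coprime to $M_j\sigma(M_j)$ whenever $i\neq j$.
\end{definition}

The main theorem of \cite{Suzuki} asserts that every anarchy harmonious tuple satisfies
\begin{equation}
\label{EQ:Suzuki}
M_1\cdots M_k<\frac{\pi^2}{6}\,2^{4^K-2\cdot2^K},
\end{equation}
where $K=\omega(M_1\cdots M_k)$ counts the distinct prime factors of the product.
The purpose of this paper is to give a simple proof of \eqref{EQ:Suzuki}.
The proof produces a stronger inequality with no extra work.

\begin{theorem}
\label{Thm:main}
If $(M_i)_{i=1}^{k}$ is an anarchy harmonious tuple and $K=\omega(M_1\cdots M_k)$, then
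\begin{equation}
\label{EQ:main}
M_1\cdots M_k<\frac{1}{36}\,7^{4^{K-1}}<2^{4^K-2\cdot2^K}.
\end{equation}
In particular, \eqref{EQ:Suzuki} holds.
\end{theorem}

Thus the base of the double exponential drops from $2$ to $7^{1/4}=1.626\ldots$\,.
In an amicable tuple every $\sigma(M_j)$ equals $M_1+\cdots+M_k$, so \eqref{EQ:harmonious} is automatic.
As in \cite{Suzuki}, we therefore have the following special case.

\begin{theorem}
\label{Thm:amicable}
The bound \eqref{EQ:main} holds for every amicable tuple whose members
are coprime to one another and to their sum.
In particular, it holds for every relatively prime amicable pair.
\end{theorem}

Suzuki's proof adapts the method of Heath-Brown~\cite{HB} for odd perfect numbers,
as refined by Cook~\cite{Cook} and Nielsen~\cite{Nielsen}.
In this method each factor $p^e/\sigma(p^e)$ in \eqref{EQ:harmonious}
is replaced by $1$, replaced by $1-1/p$, or left as it is.
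If the resulting sum exceeds $1$, one Diophantine lemma bounds some of the primes.
If it is less than $1$, another bounds some of the prime powers.
Both lemmas are proved by induction from a majorization inequality,
and a further induction alternates between them.
Finally, a case distinction on the size of the product of the primes,
modelled on Chen and Tang~\cite{Chen_Tang}, supplies the term $-2\cdot2^K$.

We use the same three approximations, but view them as the partial sums of
\[
\frac{p^e}{\sigma(p^e)}=1-\frac1p+\frac{1}{p\sigma(p^e)},
\]
and we sort all $2K$ denominators $p$ and $p\sigma(p^e)$ into a single list.
Cutting off this list at any point changes the left-hand side of \eqref{EQ:harmonious}
by a non-zero rational number, whose sign does not matter.
This gives one inequality for each cut (Lemma~\ref{Lem:truncation}),
and these inequalities bound the product of the whole list (Lemma~\ref{Lem:Sylvester}).
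These two lemmas take the place of the ten used in \cite{Suzuki}, and we assume no result from the literature.

The reduction to a single list appears to be new, but the other ingredients are borrowed.
The argument that the change is non-zero is that of \cite[Lemma~7]{Suzuki},
a special case of which occurs in \cite{Pollack}.
Lemma~\ref{Lem:Sylvester} is a variant of known extremal properties of Sylvester's sequence;
see Izhboldin and Kurliandchik~\cite{IK} and Averkov, Kr\"umpelmann and Nill~\cite{AKN}.
Its proof is modelled on Soundararajan's note~\cite{Sound} on Egyptian fractions,
with Muirhead's theorem replaced by the classical combination of a tangent line estimate and partial summation.
Wallisch~\cite{Wallisch} recently used this combination to extend Nielsen's Diophantine lemma.

%
%
\section{Notation}
The letters $p$ and $q$ denote primes, and $p^e\parallel n$ means that $e\ge1$ is the exact exponent of $p$ in $n$.
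Empty sums are $0$ and empty products are $1$.
Sylvester's sequence $(s_j)_{j\ge1}=(2,3,7,43,\ldots)$ and its partial products $A_j$ are given by
\[
A_0=1,\qquad s_j=A_{j-1}+1,\qquad A_j=A_{j-1}s_j.
\]
Directly from this definition,
\begin{equation}
\label{EQ:telescope}
\frac{1}{s_j}=\frac{1}{A_{j-1}}-\frac{1}{A_j}.
\end{equation}
Moreover, $s_3=7$ and $s_{j+1}=s_j^2-s_j+1<s_j^2$, so
\begin{equation}
\label{EQ:growth}
A_m<s_{m+1}\le7^{2^{m-2}}\qquad(m\ge2).
\end{equation}

%
%
\section{A lemma on product-sum inequalities}

\begin{lemma}
\label{Lem:Sylvester}
Let $0<x_1\le\cdots\le x_m$ be real numbers such that
\begin{equation}
\label{EQ:product_sum}
\frac{1}{x_1\cdots x_t}\le\sum_{j=t+1}^{m}\frac{1}{x_j}\qquad\text{for all $0\le t<m$}.
\end{equation}
Then $x_1\cdots x_m\le A_m$.
\end{lemma}
\begin{proof}
Put $L_j=\log(x_1\cdots x_j/A_j)$, and suppose that $L_m>0$.
Since $L_0=0$, there is a largest $t<m$ with $L_t\le0$.
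We have $L_j-L_{j-1}=\log(x_j/s_j)\le x_j/s_j-1$.
Hence \eqref{EQ:telescope} and \eqref{EQ:product_sum} give
\[
\sum_{j=t+1}^{m}\frac{L_j-L_{j-1}}{x_j}
\le\sum_{j=t+1}^{m}\left(\frac{1}{s_j}-\frac{1}{x_j}\right)
<\frac{1}{A_t}-\frac{1}{x_1\cdots x_t}\le0,
\]
where the last step uses $L_t\le0$. By partial summation, however, the first sum equals
\[
\frac{L_m}{x_m}+\sum_{j=t+1}^{m-1}L_j\left(\frac{1}{x_j}-\frac{1}{x_{j+1}}\right)-\frac{L_t}{x_{t+1}}.
\]
This is positive, because the $x_j$ are non-decreasing and $L_t\le0<L_j$ for $t<j\le m$.
We have reached a contradiction.
\end{proof}

%
%
\section{The truncation lemma}
From now on, $(M_i)_{i=1}^{k}$ is an anarchy harmonious tuple, $N=M_1\cdots M_k$ and $K=\omega(N)$.
For $p^e\parallel N$, dividing $p^{e+1}=(p-1)\sigma(p^e)+1$ by $p\sigma(p^e)$ gives
\begin{equation}
\label{EQ:expansion}
g_p:=\frac{p^e}{\sigma(p^e)}=1-\frac1p+\frac{1}{p\sigma(p^e)}.
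\end{equation}
As the $M_i$ are pairwise coprime, \eqref{EQ:harmonious} reads
\begin{equation}
\label{EQ:product_form}
\sum_{i=1}^{k}\prod_{p\mid M_i}g_p=1.
\end{equation}
Form the list $x_1\le\cdots\le x_{2K}$ to which each $p^e\parallel N$ contributes
the two entries $p$ and $p\sigma(p^e)$.
Equal values coming from different primes are separate entries, placed in any order.

\begin{lemma}
\label{Lem:truncation}
The list $x_1,\ldots,x_{2K}$ satisfies \eqref{EQ:product_sum} with $m=2K$.
\end{lemma}
\begin{proof}
Fix $0\le t<2K$. We \textit{keep} the entries $x_1,\ldots,x_t$ and \textit{drop} the others.
Let $f_p$ be what remains of the right-hand side of \eqref{EQ:expansion}
when the terms belonging to dropped entries are deleted.
Since $p<p\sigma(p^e)$, there are three possibilities:
\[
f_p=
\begin{cases}
1&\text{if $p$ has no kept entry},\\
(p-1)/p&\text{if $p$ has exactly one kept entry},\\
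p^e/\sigma(p^e)&\text{if $p$ has two kept entries}.
\end{cases}
\]
Put $H_i=\prod_{p\mid M_i}f_p$ and $H=H_1+\cdots+H_k$. We shall show that
\[
\frac{1}{x_1\cdots x_t}\le|H-1|\le\sum_{j=t+1}^{2K}\frac{1}{x_j}.
\]

For the upper bound, replace $g_p$ by $f_p$ in \eqref{EQ:product_form}, one prime at a time.
Each prime occurs in only one product and all factors lie in $[0,1]$, so
\[
|H-1|\le\sum_{p\mid N}|f_p-g_p|\le\sum_{j=t+1}^{2K}\frac{1}{x_j}.
\]

For the lower bound, observe that the denominator of $f_p$ divides the product of the kept entries of $p$.
Thus $x_1\cdots x_tH$ is an integer, and we only need $H\neq1$.

Suppose first that no prime has exactly one kept entry.
Then $f_p\ge g_p>0$ for all $p\mid N$, and $f_p=1>g_p$ for at least one $p$ because $t<2K$.
Hence $H>1$ by \eqref{EQ:product_form}.

Otherwise, let $q$ be the largest prime with exactly one kept entry, and say $q\mid M_1$.
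Each factor of $H_1$ has numerator $1$, or $p-1$ with $p\le q$, or $p^e$ with $p\neq q$.
None of these is divisible by $q$, whereas $f_q$ has denominator $q$.
So $q$ divides the denominator of $H_1$ in lowest terms.
For $i\ge2$, the denominator of $H_i$ divides $M_i\sigma(M_i)$,
which is coprime to $q$ by the anarchy condition.
Therefore $H$ is not an integer, and again $H\neq1$.
\end{proof}

%
%
\section{Completion of the proof of Theorem \ref{Thm:main}}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Lemmas~\ref{Lem:Sylvester} and~\ref{Lem:truncation}, together with \eqref{EQ:growth}, give
\[
\sigma(N)\prod_{p\mid N}p^2=x_1\cdots x_{2K}\le A_{2K}<7^{4^{K-1}}.
\]
Here $K\ge2$. Indeed, each of the $k\ge2$ terms in \eqref{EQ:harmonious} is less than $1$,
so the pairwise coprime numbers $M_i$ all exceed $1$.
The left-hand side above is therefore at least $(2\cdot3)^2N$, and we conclude that
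\[
N<\frac{7^{4^{K-1}}}{36}<\frac{8^{4^{K-1}}}{16}
=2^{4^K-2\cdot2^K-(2^{K-1}-2)^2}\le2^{4^K-2\cdot2^K}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artjuhov}
M.~M.~Artjuhov, \emph{On problems in the theory of amicable numbers} (Russian),
Acta Arith. \textbf{27} (1975), 281--291.

\bibitem{AKN}
G.~Averkov, J.~Kr\"umpelmann and B.~Nill,
\emph{Largest integral simplices with one interior integral point: Solution of Hensley's conjecture and related results},
Adv. Math. \textbf{274} (2015), 118--166.

\bibitem{Borho}
W.~Borho, \emph{Befreundete Zahlen mit gegebener Primteileranzahl},
Math. Ann. \textbf{209} (1974), 183--193.

\bibitem{Chen_Tang}
Y.-G.~Chen and C.-E~Tang, \emph{Improved upper bounds for odd multiperfect numbers},
Bull. Aust. Math. Soc. \textbf{89} (2014), 353--359.

\bibitem{Cook}
R.~J.~Cook, \emph{Bounds for odd perfect numbers},
Number Theory (Ottawa, 1996), CRM Proc. Lecture Notes, vol.~19, Amer. Math. Soc., 1999, pp.~67--71.

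\bibitem{Gmelin}
O.~Gmelin, \emph{\"Uber vollkommene und befreundete Zahlen}, Dissertation, Heidelberg, 1917.

\bibitem{HB}
D.~R.~Heath-Brown, \emph{Odd perfect numbers},
Math. Proc. Cambridge Philos. Soc. \textbf{115} (1994), 191--196.

\bibitem{IK}
O.~Izhboldin and L.~Kurliandchik, \emph{Unit fractions},
Amer. Math. Soc. Transl. Ser.~2 \textbf{166} (1995), 193--200.

\bibitem{Harmonious}
M.~Kozek, F.~Luca, P.~Pollack and C.~Pomerance, \emph{Harmonious pairs},
Int. J. Number Theory \textbf{11} (2015), 1633--1651.

\bibitem{Nielsen}
P.~P.~Nielsen, \emph{Odd perfect numbers, Diophantine equations, and upper bounds},
Math. Comp. \textbf{84} (2015), 2549--2567.

\bibitem{Pollack}
P.~Pollack, \emph{On relatively prime amicable pairs},
Mosc. J. Comb. Number Theory \textbf{5} (2015), 36--51.

\bibitem{Sound}
K.~Soundararajan, \emph{Approximating $1$ from below using $n$ Egyptian fractions},
preprint (2005), arXiv:math/0502247.

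\bibitem{Suzuki}
Y.~Suzuki, \emph{On amicable tuples}, Illinois J. Math. \textbf{62} (2018), 225--252.
Numbering follows the preprint arXiv:1711.06847.

\bibitem{Wallisch}
P.~Wallisch, \emph{Products of geometric sums and prime exponents in odd primitive nondeficient numbers},
preprint (2026), arXiv:2612.17714.

\end{thebibliography}

\end{document}
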